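\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\title{The integer parts of the surreal numbers and global choice.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{definition}[thm]{Definition}
\newenvironment{defn}{\begin{definition}\rm}{\end{definition}}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newtheorem{notation}[thm]{Notation}
\newenvironment{nota}{\begin{notation}\rm}{\end{notation}}
\newtheorem{example}[thm]{Example}
\newenvironment{ex}{\begin{example}\rm}{\end{example}}
\newenvironment{demo}[1][Proof.]
  {\par\medskip\noindent\textbf{\textit{#1}}\ }{\hfill$\Box$\par\medskip}

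\newcommand{\No}{\mathbf{No}}
\newcommand{\On}{\mathbf{On}}
\newcommand{\Oz}{\mathbf{Oz}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}
\maketitle

\section{Introduction.}

In his book \cite{conway}, J.~H. Conway singled out, inside his field $\No$ of surreal numbers, the ring $\Oz$ of omnific integers. It is an integer part of $\No$, hence a model of open induction \cite{shepherdson}, but it is far from satisfying ordinary number theory: for instance, $\sqrt2$ is a quotient of two omnific integers. Later, P.~Ehrlich showed in \cite{ehrlich} that, under the axiom of global choice, $\No$ is isomorphic to a field of hyperreal numbers. In particular, $\No$ then has an integer part which is a model of true arithmetic. That integer part comes from a back-and-forth argument, and Question 18 of the Oberwolfach problem list \cite{oberwolfach} (see also \cite[Section 4.2.1]{bertram}) asks whether such an integer part can be \emph{described}. Here we answer this question by proving that, assuming the axiom of choice for sets, \emph{any such integer part defines a well-ordering of the whole set-theoretic universe} (see Theorem \ref{theo:main}). Thus one exists if and only if global choice holds, and a definable one exists if and only if $V=\HOD$ (see Corollaries \ref{cor:GC} and \ref{cor:HOD}). In particular, no description can be given in ZFC, even with parameters.

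Very little arithmetic is involved. We only use that the solutions of the Pell equation $x^2-2y^2=1$ occur as frequently as they do in $\mathbb{Z}$. So our result applies also to Peano arithmetic, to $I\Delta_0$, and even to bounded existential induction $IE_1$ \cite{wilmers}. The example of $\Oz$ shows that it does not apply to open induction. The situation is quite different from the one known for fields which are sets. Every such real closed field has an integer part \cite{mourgues-ressayre}, and a countable non-Archimedean one has an integer part satisfying Peano arithmetic if and only if it is recursively saturated \cite{dks}. The field $\No$ has all the saturation one may wish for. Nor is saturation in itself an obstacle to definability, since V.~Kanovei and S.~Shelah defined in ZFC a countably saturated hyperreal field \cite{kanovei-shelah}. The obstacle comes from the interaction of the arithmetic with the Conway normal form.

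In Section \ref{sect:prelim}, we collect what we need about normal forms, integer parts and ordinal definability, including a theorem of Shelah on the subsets of a singular cardinal. In Section \ref{sect:pell}, we introduce the \textbf{Pellian} integer parts $Z$. The conjugation of $Z[\sqrt2]$ exchanges small units and large units, and we extend it, on any bounded range of values, to an additive map defined on all of $\No$ (Proposition \ref{prop:reversal}). In Section \ref{sect:select}, we apply this map to transfinite sums, in order to pick a representative in each class of an increasing union of equivalence relations. We deduce a selection principle (Theorem \ref{theo:selection}), which is combined in Section \ref{sect:GC} with Shelah's theorem. Finally, in Section \ref{sect:baire}, we drop the axiom of choice and show that one can then no longer obtain an integer part in which $\sqrt2$ is irrational (Theorem \ref{theo:baire}).

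\section{Preliminaries on classes and integer parts.}\label{sect:prelim}

\subsection{Choice and ordinal definability.}

Our base theory is the G\"odel--Bernays set theory GB, with the axiom of foundation and without any form of choice. We write AC for the axiom of choice for sets, $V$ for the class of all sets and $\On$ for the class of ordinals. \textbf{Global choice} is the statement that some class function maps $\On$ onto $V$, or equivalently that some class well-orders $V$. By a result of Easton, it is not provable in $\mathrm{GB}+\mathrm{AC}$, provided ZF is consistent (see \cite{felgner}). Any model of ZFC, endowed with its classes definable with parameters, is a model of $\mathrm{GB}+\mathrm{AC}$.

A class is \textbf{definable from} a class $Z$ if it is defined by a formula whose quantifiers range over sets and whose only parameter is $Z$. For a set $x$, we denote by $\OD_x$ the class of sets which are definable from $x$ and finitely many ordinals. There is a class function $\Theta$, definable without parameters, such that for any set $x$:
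$$\OD_x=\{\Theta(\xi,x)\ ;\ \xi\in\On\}$$
(see \cite[Ch.~13]{jech}). The axiom $V=\HOD$ says that every set is definable from ordinals. It holds if and only if a map from $\On$ onto $V$ is definable without parameters.

\begin{thm}[Shelah]\label{theo:shelah}
\emph{(\cite{shelah97}, see also \cite{cfmrs})} Assume \emph{AC}. For any singular strong limit cardinal $\lambda$ of uncountable cofinality, there is $x\subseteq\lambda$ such that every subset of $\lambda$ belongs to $\OD_x$.
\end{thm}

\subsection{Normal forms.}

Surreal numbers are taken to be sign sequences, as in \cite{gonshor}. With this definition, the following results need no choice.

\begin{thm}[Conway]\label{theo:conway}
\emph{\cite[Ch.~2, 3 and 5]{gonshor}}
\begin{enumerate}
\item $\No$ is a real closed field containing $\mathbb{R}$ and $\On$. For any subsets $L<R$ of $\No$, there is $a\in\No$ with $L<a<R$. Any subset of $\No$ is bounded above by an ordinal.
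\item Any surreal number has a unique \textbf{normal form} $\sum_{i<\nu}r_i\,\omega^{a_i}$, with $\nu\in\On$, non-zero real coefficients $r_i$ and strictly decreasing exponents $a_i\in\No$. Every such series is the normal form of a surreal number. Normal forms are added termwise and ordered lexicographically.
\end{enumerate}
\end{thm}

The $\omega^{a_i}$ are the \textbf{monomials} of the number considered. We write $a\prec b$ if $k|a|<|b|$ for all $k\in\mathbb{N}$. Normal forms will be used through the two following constructions.

\begin{defn}\label{defi:proj}
\begin{itemize}
\item Let $C$ be a convex subgroup of $(\No,+)$. For $a\in\No$, let $\pi_C(a)$ be obtained from the normal form of $a$ by keeping only the terms whose monomial lies in $C$. A non-zero number lies in $C$ if and only if its leading monomial does. Hence the \textbf{projection} $\pi_C$ is an additive map from $\No$ to $C$, equal to the identity on $C$.
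\item A sequence $(t_\alpha)_{\alpha<\mu}$ of surreal numbers is \textbf{separated} if, whenever $\beta<\alpha$, we have $t_\alpha\prec\mathfrak{m}$ for every monomial $\mathfrak{m}$ of $t_\beta$. The normal forms of the $t_\alpha$, written one after the other, then make up a normal form, which we denote by $\sum_{\alpha<\mu}t_\alpha$. For any $\beta\leq\mu$, this number is the sum of $\sum_{\alpha<\beta}t_\alpha$ and $\sum_{\beta\leq\alpha<\mu}t_\alpha$.
\end{itemize}
\end{defn}

\subsection{Integer parts.}

An \textbf{integer part} of $\No$ is a subring $Z$ with least positive element $1$ such that, for any $a\in\No$, there is an element $\fl{a}\in Z$, necessarily unique, with $\fl{a}\leq a<\fl{a}+1$.

\begin{nota}\label{nota:delta}
Let $I$ be the convex subgroup of infinitesimals of $\No$. Given an integer part $Z$, we set:
$$\delta:\No\rightarrow I,\qquad \delta(a):=\pi_I(a-\fl{a}).$$
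For any $a,b\in\No$, the number $\fl{a+b}-\fl{a}-\fl{b}$ is $0$ or $1$, and for $a\in I$ the number $\fl{a}$ is $0$ or $-1$. Since $\pi_I(1)=0$, \emph{the map $\delta$ is additive, vanishes on $Z$, and is the identity on $I$}.
\end{nota}

We say that $Z$ is a model of an arithmetical theory when its non-negative part is one. Since $Z$ is a proper class, this may be understood either axiom by axiom, or as asserting the existence of a satisfaction class under which the theory holds. Our results are valid in both senses: the next theorem provides a satisfaction class, and in the converse direction we use a single sentence.

\begin{thm}\label{theo:existence}
\emph{(see \cite{ehrlich})} From any class function mapping $\On$ onto $V$, one can define an integer part of $\No$ which is a model of true arithmetic.
\end{thm}

We recall the argument, because of the definability assertion. Starting from $(K_0,Z_0)=(\mathbb{R},\mathbb{Z})$, build a continuous elementary chain $(K_\alpha,Z_\alpha)_{\alpha\in\On}$ of ordered fields with a predicate, such that $K_{\alpha+1}$ has an element between any two subsets $L<R$ of $K_\alpha$. Its union $K$ is a real closed field which, like $\No$, has an element between any two subsets $L<R$. So any isomorphism between set-sized real closed subfields of $K$ and $\No$ can be extended so as to include a prescribed element in its domain, or in its range. A back-and-forth construction of length $\On$ gives an isomorphism $K\rightarrow\No$. The desired integer part is the image of $\bigcup_\alpha Z_\alpha$, and its satisfaction class comes from the union of the elementary diagrams. Each choice in the construction is made by taking the first suitable value of the given function.

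\section{Pellian integer parts.}\label{sect:pell}

In this section we isolate the only arithmetical property that we need. Pell equations are a classical tool in the study of weak fragments of arithmetic, see for instance \cite{kaye}.

\begin{defn}\label{defi:pell}
An integer part $Z$ of $\No$ is \textbf{Pellian} if it satisfies:
$$\forall n\geq1\ \ \exists x,y\ \ \left(x^2-2y^2=1\ \textrm{ and }\ n<x\leq 7n\right).$$
\end{defn}

\begin{prop}\label{prop:IE1}
Any integer part of $\No$ which is a model of $IE_1$ is Pellian. This applies in particular to the models of $I\Delta_0$, of Peano arithmetic and of true arithmetic.
\end{prop}

\begin{demo}
We apply induction to the bounded existential formula
$$\exists x\leq 7n\ \exists y\leq 7n\ \left(n=0\ \textrm{ or }\ (x^2=2y^2+1\textrm{ and }n<x)\right).$$
It holds for $n=0$, and for $n=1$ with $(x,y)=(3,2)$. Let $(x,y)$ be a witness for some $n\geq1$. If $x>n+1$, it is also a witness for $n+1$. Otherwise $x=n+1$. Since $y<x$, the solution $(3x+4y,\,2x+3y)$ is then a witness for $n+1$.
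\end{demo}

Until the end of Section \ref{sect:select}, we fix a Pellian integer part $Z$. We set:
$$\Lambda:=Z+Z\sqrt2,\qquad U:=\{x+y\sqrt2\ ;\ x,y\in Z,\ x^2-2y^2=1,\ x+y\sqrt2>0\}.$$
Then $\Lambda$ is a subring of $\No$, and $U$ is a multiplicative group in which the inverse of $x+y\sqrt2$ is $x-y\sqrt2$. By a \textbf{unit} we always mean an element of $U$.

\begin{lem}\label{lemme:units}
\begin{enumerate}
\item For any surreal number $a\geq1$, there is a least unit $\upsilon(a)$ greater than $a$.
\item The \textbf{conjugation} $\overline{x+y\sqrt2}:=x-y\sqrt2$, where $x,y\in Z$, is a well defined automorphism of the ring $\Lambda$. We have $z+\overline{z}\in Z$ for $z\in\Lambda$, and $\overline{\varepsilon}=1/\varepsilon$ for $\varepsilon\in U$.
\end{enumerate}
\end{lem}

\begin{demo}
(1.) If $\varepsilon=x+y\sqrt2$ is a unit and $\varepsilon>1$, then $2x=\varepsilon+1/\varepsilon>2$. So $x\geq2$, and $\varepsilon=2x-1/\varepsilon>3$. Therefore the ratio of a unit to a smaller one exceeds $3$, and the interval $(a,14a]$ contains at most three units. It contains at least one. Indeed, take $(x,y)$ as in Definition \ref{defi:pell} for $n=\fl{a}$, with $y\geq0$. Then $a<x\leq x+y\sqrt2\leq2x\leq14a$.

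(2.) It suffices to show that $1$ and $\sqrt2$ are linearly independent over $Z$. Suppose that $q\sqrt2=p$ with $p,q\in Z$ and $q>0$. Write $\upsilon(q)=x+y\sqrt2$ with $x,y\in Z$ and $x^2-2y^2=1$. Then $q/\upsilon(q)=qx-py$ is an element of $Z$ strictly between $0$ and $1$, a contradiction.
\end{demo}

\begin{nota}\label{nota:first}
If a property holds for all sufficiently large units, the \textbf{first unit} with this property is $\upsilon(\gamma)$, where $\gamma\geq1$ is the least ordinal such that $\upsilon(\gamma)$ has the property.
\end{nota}

A large unit is very close to an element of $Z$, just as the powers of a Pisot number are close to integers. This allows us to compute conjugates by a formula which makes sense outside $\Lambda$.

\begin{prop}\label{prop:reversal}
For any unit $\eta$, the formula $T_\eta(a):=-\eta\,\delta(\eta a)$ defines an additive map $T_\eta:\No\rightarrow\No$ such that:
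$$\forall z\in\Lambda,\qquad \overline{z}\prec\eta\ \Rightarrow\ T_\eta(z)=\overline{z}.$$
\end{prop}

\begin{demo}
The map $T_\eta$ is additive because $\delta$ is. By Lemma \ref{lemme:units} (2.), we have $\eta z+\overline{z}/\eta=\eta z+\overline{\eta z}\in Z$, so $\delta(\eta z)=-\delta(\overline{z}/\eta)$. If $\overline{z}\prec\eta$, then $\overline{z}/\eta$ is infinitesimal and is therefore fixed by $\delta$.
\end{demo}

\begin{ex}
Let $\varepsilon$ be an infinitely large unit, and $\eta$ a unit greater than all the $\varepsilon^k$, $k\in\mathbb{N}$. For any $X\subseteq\mathbb{N}$, the power series $G(X)=\sum_{k\in X}\varepsilon^{-k}$ defines a surreal number. When a new element $k$ is added to $X$, the number $T_\eta(G(X))$ increases by $\varepsilon^k$. Thus $T_\eta(G(X))$ behaves like a sum of the \emph{divergent} series $\sum_{k\in X}\varepsilon^{k}$. The next section rests on a transfinite version of this observation.
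\end{ex}

\section{A selection principle.}\label{sect:select}

We now use $Z$ to choose elements in certain sets of sets of ordinals. No axiom of choice is assumed in this section.

\begin{defn}
Let $W$ be a set.
\begin{itemize}
\item A sequence $(f_\xi)_{\xi<\nu}$ of maps $W\rightarrow W$, indexed by an ordinal, is \textbf{transitive} if for any $x,y\in W$ there is $\xi<\nu$ with $f_\xi(x)=y$.
\item A \textbf{selector} on $W$ is a map $\sigma:W\rightarrow W$ with $\sigma\circ\sigma=\sigma$. Its \textbf{kernel} is the equivalence relation given by $\sigma(x)=\sigma(y)$. So $\sigma$ picks one element in each class of its kernel.
\item A \textbf{tower} on $W$ is a sequence $(\sigma_\alpha)_{\alpha<\mu}$ of selectors such that $\sigma_0$ is the identity, the kernels $E_\alpha$ of the $\sigma_\alpha$ satisfy $E_\beta\subseteq E_\alpha$ for $\beta\leq\alpha$, and $E_\alpha=\bigcup_{\beta<\alpha}E_\beta$ for any limit ordinal $\alpha<\mu$. (Limit ordinals are non-zero.)
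\end{itemize}
\end{defn}

\begin{thm}\label{theo:selection}
There is a class function, definable from $Z$, which assigns an element of $W$ to any triple $(\lambda,W,(f_\xi)_{\xi<\nu})$ consisting of an ordinal $\lambda$, a non-empty set $W$ of subsets of $\lambda$, and a transitive sequence of maps $W\rightarrow W$.
\end{thm}

The proof consists in building a tower whose classes are merged until only one is left. The difficulty lies at the limit stages. It is familiar from descriptive set theory, where an increasing union of equivalence relations with Borel selectors need not have a Borel selector (see \cite{kechris-louveau}). Here it is removed by the following lemma.

\begin{lem}\label{lemme:limit}
There is a class function, definable from $Z$, with the following property. Given an ordinal $\lambda$, a set $W$ of subsets of $\lambda$, and a tower $(\sigma_\alpha)_{\alpha<\mu}$ on $W$ of limit length, with kernels $E_\alpha$, it returns a selector on $W$ with kernel $E:=\bigcup_{\alpha<\mu}E_\alpha$.
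\end{lem}

\begin{demo}
For $x\in W$, we set
$$n(x):=\fl{\sum_{\gamma\in x}\omega^{\lambda-\gamma}}\in Z,$$
where $\lambda-\gamma$ is computed in $\No$. The sums attached to two distinct sets have an infinitely large difference, so the map $n$ is injective.

\medskip\noindent\emph{Step 1: a separated sequence.} We define, by transfinite recursion on $\alpha<\mu$, a unit $\varepsilon_\alpha$ and maps $m_\alpha:W\rightarrow Z$ and $t_\alpha:W\rightarrow\No$, in such a way that $(t_\alpha(x))_\alpha$ is separated for each $x\in W$. They are related by the formulae:
\begin{align}
G_\alpha(x)&:=\sum_{\beta<\alpha}t_\beta(x),\label{eq:G}\\
m_\alpha(x)&:=\fl{\varepsilon_\alpha G_\alpha(x)}+n(x),\label{eq:m}\\
t_\alpha(x)&:=\frac{m_\alpha(u)}{\varepsilon_\alpha}-G_\alpha(u),\quad\textrm{where }u=\sigma_\alpha(x).\label{eq:t}
\end{align}
So only $\varepsilon_\alpha$ has to be specified. Formula (\ref{eq:G}) will also be used for $\alpha=\mu$.

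Suppose that the construction has been carried out below $\alpha$, where $\alpha\leq\mu$. By (\ref{eq:t}), each $t_\gamma$ is constant on the classes of $E_\gamma$. Hence, if $\beta<\alpha$ and $x\,E_\beta\,y$, the sums $G_\alpha(x)$ and $G_\alpha(y)$ have the same terms from the index $\beta$ on, and:
\begin{equation}\label{eq:stable}
G_\alpha(x)-G_\alpha(y)=G_\beta(x)-G_\beta(y).
\end{equation}
Moreover, for any $\beta<\alpha$ and $x\in W$, we have:
\begin{equation}\label{eq:succ}
G_{\beta+1}(x)=\big(G_\beta(x)-G_\beta(u)\big)+\frac{m_\beta(u)}{\varepsilon_\beta},\quad\textrm{where }u=\sigma_\beta(x).
\end{equation}
For $\alpha<\mu$, we deduce by induction that:
\begin{equation}\label{eq:lattice}
x\,E_\alpha\,y\ \Rightarrow\ G_\alpha(x)-G_\alpha(y)\in\Lambda.
\end{equation}
Indeed, this is clear for $\alpha=0$. If $\alpha$ is a limit, then $x\,E_\beta\,y$ for some $\beta<\alpha$, and we apply (\ref{eq:stable}). If $\alpha=\beta+1$, then (\ref{eq:succ}) shows that all the values of $G_\alpha$ lie in $\Lambda$, since $x\,E_\beta\,\sigma_\beta(x)$ and $1/\varepsilon_\beta\in\Lambda$.

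For $\alpha<\mu$, we now let $\varepsilon_\alpha$ be the first unit (Notation \ref{nota:first}) such that, with $m_\alpha$ and $t_\alpha$ given by (\ref{eq:m}) and (\ref{eq:t}):
\begin{description}
\item[(a)] $m_\alpha$ is injective;
\item[(b)] $t_\alpha(x)\prec\mathfrak{m}$ for any $x\in W$, any $\beta<\alpha$ and any monomial $\mathfrak{m}$ of $t_\beta(x)$;
\item[(c)] $\overline{G_\alpha(x)-G_\alpha(y)}\prec\varepsilon_\alpha$ whenever $x\,E_\alpha\,y$;
\item[(d)] $\varepsilon_\beta<\varepsilon_\alpha$ for any $\beta<\alpha$.
\end{description}
We have to check that all sufficiently large units satisfy these conditions. For (a), consider $x\neq y$. If $G_\alpha(x)=G_\alpha(y)$, then $m_\alpha(x)-m_\alpha(y)=n(x)-n(y)\neq0$. Otherwise we use:
$$|m_\alpha(x)-m_\alpha(y)|\geq\varepsilon_\alpha|G_\alpha(x)-G_\alpha(y)|-1-|n(x)-n(y)|.$$
For (b), we use $|t_\alpha(x)|\leq\big(1+|n(\sigma_\alpha(x))|\big)/\varepsilon_\alpha$. The conjugates in (c) are defined thanks to (\ref{eq:lattice}), and they do not depend on $\varepsilon_\alpha$. Thus (a)--(d) hold as soon as $\varepsilon_\alpha$ exceeds all the elements of a certain subset of $\No$, and any subset of $\No$ is bounded. By (b), the sequences $(t_\alpha(x))_\alpha$ remain separated. This completes the recursion.

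\medskip\noindent\emph{Step 2: conjugates detect the relations $E_\alpha$.} For $x\,E\,y$, we set:
$$c(x,y):=G_\mu(x)-G_\mu(y).$$
By (\ref{eq:stable}) and (\ref{eq:lattice}), we have $c(x,y)=G_\alpha(x)-G_\alpha(y)\in\Lambda$ for any $\alpha<\mu$ such that $x\,E_\alpha\,y$. We claim that, for $x\,E\,y$ and $\alpha<\mu$:
\begin{equation}\label{eq:level}
x\,E_\alpha\,y\ \Leftrightarrow\ \overline{c(x,y)}\prec\varepsilon_\alpha.
\end{equation}
The direct implication is (c). Suppose now that $x$ and $y$ are not $E_\alpha$-equivalent. By the definition of a tower, the least index at which they become equivalent is a successor $\beta+1$, with $\beta\geq\alpha$. The elements $u=\sigma_\beta(x)$ and $v=\sigma_\beta(y)$ are distinct, and (\ref{eq:succ}) gives:
$$c(x,y)=c(x,u)-c(y,v)+\frac{m_\beta(u)-m_\beta(v)}{\varepsilon_\beta}.$$
Taking conjugates, we obtain:
$$\overline{c(x,y)}=\overline{c(x,u)}-\overline{c(y,v)}+\big(m_\beta(u)-m_\beta(v)\big)\,\varepsilon_\beta.$$
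The first two terms on the right are $\prec\varepsilon_\beta$ by (c). By (a), $m_\beta(u)-m_\beta(v)$ is a non-zero element of $Z$, so the last term has absolute value at least $\varepsilon_\beta$. Hence $\big|\overline{c(x,y)}\big|\geq\varepsilon_\beta/2\geq\varepsilon_\alpha/2$ by (d). This proves (\ref{eq:level}).

\medskip\noindent\emph{Step 3: the selector.} Let $\eta$ be the first unit greater than all the $\varepsilon_\alpha$. Consider the convex subgroup
$$C:=\{a\in\No\ ;\ a\prec\varepsilon_\alpha\textrm{ for some }\alpha<\mu\}$$
and the map
$$H:=\pi_C\circ T_\eta\circ G_\mu\ :\ W\rightarrow C.$$
If $x\,E\,y$, then $\overline{c(x,y)}\in C$ by (\ref{eq:level}), and in particular $\overline{c(x,y)}\prec\eta$. Since $\pi_C$ and $T_\eta$ are additive, Proposition \ref{prop:reversal} gives:
\begin{equation}\label{eq:H}
H(x)-H(y)=\pi_C\big(T_\eta(c(x,y))\big)=\overline{c(x,y)}.
\end{equation}

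Let $X$ be a class of $E$. As $H$ has its values in $C$, there is a least $\alpha<\mu$ such that the set
$$X_\alpha:=\{x\in X\ ;\ H(x)\prec\varepsilon_\alpha\}$$
is non-empty. For $x,y\in X_\alpha$, we have $\overline{c(x,y)}\prec\varepsilon_\alpha$ by (\ref{eq:H}), whence $x\,E_\alpha\,y$ by (\ref{eq:level}). So $\sigma_\alpha$ takes a single value on $X_\alpha$, and this value belongs to $X$. We let $\sigma$ send every element of $X$ to this value. Then $\sigma$ is a selector with kernel $E$. Every object above was defined explicitly from $Z$, $\lambda$, $W$ and the tower, so $\sigma$ is given by a class function definable from $Z$.
\end{demo}

\begin{demo}[Proof of Theorem \ref{theo:selection}.]
We build a tower on $W$ by transfinite recursion, starting from the identity $\sigma_0$. At a limit stage, we take the selector provided by Lemma \ref{lemme:limit}.

Suppose that $\sigma_\alpha$ is defined, and set $D:=\sigma_\alpha(W)$. If $D$ has only one element, we stop. Otherwise, for $\xi<\nu$ and $\gamma<\lambda$, consider:
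$$A_{\xi,\gamma}:=\{u\in D\ ;\ f_\xi(u)\in D,\ \gamma\in u\textrm{ and }\gamma\notin f_\xi(u)\}.$$
One of these sets is non-empty. Indeed, there are $u,v\in D$ and $\gamma\in u\setminus v$, and by transitivity $v=f_\xi(u)$ for some $\xi$. Let $(\xi,\gamma)$ be lexicographically least such that $A:=A_{\xi,\gamma}$ is non-empty. All the elements of $A$ contain $\gamma$ and their images under $f_\xi$ do not, so $f_\xi(A)\subseteq D\setminus A$. We set:
$$\sigma_{\alpha+1}(x):=\left\{\begin{array}{ll}
f_\xi(\sigma_\alpha(x))&\textrm{if }\sigma_\alpha(x)\in A,\\
\sigma_\alpha(x)&\textrm{otherwise.}
\end{array}\right.$$
This map has its values in $D\setminus A$ and is the identity on that set, so it is a selector. Its kernel contains that of $\sigma_\alpha$. The inclusion is strict, because any $u\in A$ is now equivalent to $f_\xi(u)$.

The kernels form a strictly increasing sequence of subsets of $W\times W$, so the recursion stops at some ordinal $\alpha$. We assign to the given triple the unique element of $\sigma_\alpha(W)$.
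\end{demo}

\section{Well-ordering the universe.}\label{sect:GC}

Shelah's theorem provides sets to which the selection principle applies, and each of whose elements encodes a large part of the universe. This leads to our main result.

\begin{thm}\label{theo:main}
Assume \emph{AC}. For any Pellian integer part $Z$ of $\No$, there is a class function from $\On$ onto $V$ which is definable from $Z$.
\end{thm}

\begin{demo}
For $\alpha\in\On$, let $\lambda_\alpha:=\beth_{\alpha+\omega_1}$ (ordinal sum). It is a singular strong limit cardinal of cofinality $\omega_1$. By Theorem \ref{theo:shelah}, the set
$$W_\alpha:=\{x\subseteq\lambda_\alpha\ ;\ \textrm{every subset of }\lambda_\alpha\textrm{ belongs to }\OD_x\}$$
is non-empty. For $\xi\in\On$, we define $f_{\alpha,\xi}:W_\alpha\rightarrow W_\alpha$ by:
$$f_{\alpha,\xi}(x):=\left\{\begin{array}{ll}
\Theta(\xi,x)&\textrm{if }\Theta(\xi,x)\in W_\alpha,\\
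x&\textrm{otherwise.}
\end{array}\right.$$
For any $x,y\in W_\alpha$, we have $y\in\OD_x$, so $y=f_{\alpha,\xi}(x)$ for some $\xi$. By replacement, there is a least ordinal $\nu_\alpha$ such that $(f_{\alpha,\xi})_{\xi<\nu_\alpha}$ is transitive. Let $x_\alpha\in W_\alpha$ be the element which Theorem \ref{theo:selection} assigns to $(\lambda_\alpha,W_\alpha,(f_{\alpha,\xi})_{\xi<\nu_\alpha})$. The map
$$\On\times\On\rightarrow V,\qquad(\alpha,\xi)\mapsto\Theta(\xi,x_\alpha)$$
is definable from $Z$. Since $\On\times\On$ is in definable bijection with $\On$, it remains to show that this map is onto.

Let $a$ be a set. By AC, the membership relation on the transitive closure of $\{a\}$ is isomorphic to a relation on an ordinal. By pairing, this relation is coded by a set of ordinals $b$, and $a$ is definable from $b$ through the Mostowski collapse. Take $\alpha$ such that $b\subseteq\lambda_\alpha$. Then $b\in\OD_{x_\alpha}$, and therefore $a\in\OD_{x_\alpha}$.
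\end{demo}

\begin{cor}\label{cor:GC}
Over $\mathrm{GB}+\mathrm{AC}$, the following are equivalent:
\begin{enumerate}
\item global choice holds;
\item $\No$ has an integer part which is a model of true arithmetic;
\item $\No$ has an integer part which is a model of Peano arithmetic;
\item $\No$ has an integer part which is a model of $IE_1$;
\item $\No$ has a Pellian integer part.
\end{enumerate}
If \emph{ZF} is consistent, none of them is provable in $\mathrm{GB}+\mathrm{AC}$.
\end{cor}

\begin{demo}
Theorem \ref{theo:existence} gives (1.)$\Rightarrow$(2.), and (2.)$\Rightarrow$(3.)$\Rightarrow$(4.) are clear. Proposition \ref{prop:IE1} gives (4.)$\Rightarrow$(5.), and Theorem \ref{theo:main} gives (5.)$\Rightarrow$(1.). The last assertion follows from Easton's result.
\end{demo}

\begin{cor}\label{cor:HOD}
In any model of \emph{ZFC}:
\begin{enumerate}
\item $\No$ has an integer part which is a model of true arithmetic and is definable without parameters if and only if $V=\HOD$;
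\item $\No$ has such an integer part definable with parameters if and only if $V=\OD_p$ for some set $p$.
\end{enumerate}
The same holds with Peano arithmetic or $IE_1$ in place of true arithmetic.
\end{cor}

\begin{demo}
We apply the preceding results to the definable classes of the model. If a Pellian integer part is definable from $p$, then by Theorem \ref{theo:main} so is a map from $\On$ onto $V$, whence $V=\OD_p$. Conversely, if $V=\OD_p$, we apply Theorem \ref{theo:existence} to the map $\xi\mapsto\Theta(\xi,p)$. The first point is the case $p=\emptyset$.
\end{demo}

\begin{rem}
The axiom $V=\HOD$ fails as soon as one adds a Cohen real. So every model of ZFC has a forcing extension in which \emph{no} formula without parameters defines an integer part of $\No$ satisfying $IE_1$. On the other hand, a single formula defines one satisfying true arithmetic in every model of $V=L$.
\end{rem}

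\section{Integer parts without choice.}\label{sect:baire}

The ring $\Oz$ is the direct sum of $\mathbb{Z}$ and of an ideal which is a real vector space, namely the class of numbers all of whose monomials are infinitely large. This is why $\sqrt2$ is rational in $\Oz$. We conclude by showing that, if only the axiom of dependent choice DC is available, this defect cannot be avoided. Recall that $\mathrm{ZF}+\mathrm{DC}$ together with the statement that every set of reals has the Baire property is consistent if ZF is \cite{shelah84}. Regularity properties of sets of reals were used in a similar way in \cite{cef}, to rule out explicit integration operators on $\No$.

\begin{thm}\label{theo:baire}
Assume \emph{DC}, and that every set of reals has the Baire property. Then any integer part of $\No$ is of the form $Z=\mathbb{Z}\oplus J$, where $J$ is an ideal of $Z$ and a real vector subspace of $\No$. In particular, every real number is a quotient of two elements of $Z$, and $Z$ is not integrally closed.
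\end{thm}

\begin{demo}
Under our assumptions, any group homomorphism from $\mathbb{R}$ to $\mathbb{R}$ or to $\mathbb{R}/\mathbb{Z}$ is Baire measurable, hence continuous \cite[Theorem 9.10]{kechris}. Let $J:=\{N\in Z\ ;\ \mathbb{R}N\subseteq Z\}$. It is an ideal of $Z$ and a real vector space, and $J\cap\mathbb{Z}=\{0\}$.

Let $N\in Z$. For any monomial $\mathfrak{m}$, the coefficient of $\mathfrak{m}$ in $\delta(rN)$ is an additive function of $r\in\mathbb{R}$ which vanishes at $r=1$. Being continuous, it vanishes everywhere. So $\delta(rN)=0$, which means that $d(r):=rN-\fl{rN}$ is a real number for any $r\in\mathbb{R}$. Taken modulo $\mathbb{Z}$, the map $d$ is a homomorphism $\mathbb{R}\rightarrow\mathbb{R}/\mathbb{Z}$. By continuity, there is $k\in\mathbb{R}$ with $d(r)-kr\in\mathbb{Z}$ for all $r$, and $k\in\mathbb{Z}$ because $d(1)=0$. Then, for any $r\in\mathbb{R}$:
$$r(N-k)=\fl{rN}+\big(d(r)-kr\big)\in Z.$$
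Hence $N-k\in J$, and $Z=\mathbb{Z}\oplus J$. Since $Z\neq\mathbb{Z}$, there is a non-zero $M\in J$, and any real number $r$ is the quotient of $rM$ by $M$. In particular, $\sqrt2$ lies in the fraction field of $Z$ and is integral over $Z$, while $\sqrt2\notin Z$.
\end{demo}

Theorems \ref{theo:main} and \ref{theo:baire} leave open two questions of a different nature from the one treated here.

\begin{quest}
Does $\mathrm{GB}+\mathrm{AC}$ prove that $\No$ has an integrally closed integer part? Over $\mathrm{GB}$, does the existence of a Pellian integer part of $\No$ imply $\mathrm{AC}$?
\end{quest}

\end{document}
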